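\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
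\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Ricci curvature and the orientation double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ramified orientation double cover of a non-orientable noncollapsed $\RCD(K,n)$ space is a noncollapsed $\RCD(K,n)$ space. This answers a question of Brena-Bru\`e-Pigati in every dimension, and it also holds for spaces with boundary. We also prove the converse of Honda's stability theorem in this class: along a noncollapsed convergent sequence, non-orientability on bounded sets passes to the limit, as orientability does. The cover is ramified exactly at the points with a non-orientable tangent cone. These points form a closed set of codimension at least three, on which the volume density is at most $1/2$. Both bounds are sharp.
\end{abstract}

\tableofcontents

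\section{Introduction}
\subsection{Main results}
This paper concerns the behavior of orientability under Gromov-Hausdorff convergence with a lower Ricci curvature bound. We work with \textit{noncollapsed $\RCD(K,n)$ spaces}, that is, $\RCD(K,n)$ spaces whose reference measure is the Hausdorff measure $\cH^n$ \cite{DG18}. They may be noncompact and they may have boundary. We write $(X_i,x_i)\to(X,x)$ for pointed Gromov-Hausdorff convergence in which the $X_i$ and $X$ all belong to this class, with the same $K$ and $n$.

Honda \cite{Honda} defined an orientation of a Ricci limit space as a top-degree form of unit length with a certain Sobolev regularity. He proved that it is unique up to sign, and that a limit of orientable spaces is orientable if the dimension does not drop. Brena-Bru\`e-Pigati \cite{BBP} showed that, for noncollapsed $\RCD$ spaces without boundary, Honda's notion is equivalent to the following one. It is used for spaces with boundary in \cite{CMMP}.

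\begin{definition}[Orientability]
Let $\cM=\cM(X)$ be the set of points of $X$ having a neighborhood homeomorphic to $\R^n$. An open set $O\subset X$ is \textit{orientable} if the topological manifold $O\cap\cM$ is orientable. The \textit{branch set} $\cF=\cF(X)$ is the closed set of points which have no orientable neighborhood.
\end{definition}

Non-orientability can disappear in a limit in two obvious ways:
\begin{enumerate}
\item it can escape to infinity, as for rescalings of $\R P^2$ converging to $\R^2$;
\item it can collapse, as for flat Klein bottles converging to a circle.
\end{enumerate}
One might also expect that orientation-reversing loops can shrink into the singular set of the limit. Our first result excludes this.

\begin{theorem}[Stability in both directions]\label{thm:stab}
Let $(X_i,x_i)\to(X,x)$ and $R>0$. Then $B_R(x)$ is orientable if and only if, for every $r<R$, the ball $B_r(x_i)$ is orientable for all large $i$. If $X$ is compact, then for all large $i$ the space $X_i$ is orientable if and only if $X$ is.
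\end{theorem}

The `if' part of the first assertion is the stability theorem of \cite{Honda,BBP}, and the new content is the `only if' part.

For a smooth manifold the natural tool for such a statement is the orientation double cover, which inherits the curvature bound. For a non-orientable singular space $X$, let $\hat X$ be the metric completion of the orientation double cover of $\cM(X)$ with its length metric. This is the \textit{ramified double cover} of \cite{BBP}. For example, the cover of the cone $C(\R P^2)$ is $\R^3$. In general ramification destroys lower curvature bounds, as the double cover of $\R^2$ branched at a point shows. The main open question of \cite{BBP} is whether $\hat X$ nevertheless satisfies the $\RCD$ condition.

\begin{theorem}[Ricci bound for the double cover]\label{thm:cover}
Let $X$ be a non-orientable noncollapsed $\RCD(K,n)$ space. Then $(\hat X,\hat\dist,\cH^n)$ is an orientable noncollapsed $\RCD(K,n)$ space. It has an isometric involution $\Gamma$ with $\hat X/\Gamma=X$, whose fixed point set projects bijectively onto $\cF(X)$. If $X$ has no boundary, then neither has $\hat X$.
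\end{theorem}

Both theorems rest on the following description of the branch set. Here $\Theta$ is the volume density, and a set of negative dimension is empty.

\begin{theorem}[Branch set]\label{thm:branch}
For a point $x$ of a noncollapsed $\RCD(K,n)$ space the following are equivalent:
\begin{enumerate}
\item $x\in\cF$;
\item some tangent cone at $x$ is non-orientable;
\item every tangent cone at $x$ is non-orientable.
\end{enumerate}
Moreover $\dim_{\cH}\cF\le n-3$, and $\Theta\le 1/2$ on $\cF$.
\end{theorem}

\begin{corollary}[Volume and orientability]\label{cor:vol}
Let $X$ be a noncollapsed $\RCD(K,n)$ space with $n\ge2$.
\begin{enumerate}
\item If $K=n-1$ and $\cH^n(X)>\frac12\cH^n(\mathbf S^n)$, then $X$ is orientable.
\item Let $K=0$ and $v:=\lim_{r\to\infty}\cH^n(B_r(x))/(\omega_nr^n)>0$. Then $X$ is orientable if and only if one, equivalently every, tangent cone at infinity is orientable. This is always the case when $v>1/2$.
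\end{enumerate}
\end{corollary}

The numerical bounds in the last two statements are sharp. They are attained by the quotients of $\R^n$ ($n\ge3$) and of $\mathbf S^n$ by the involution which changes the signs of three coordinates.

Let us compare these results with earlier work. For noncollapsed limits of smooth manifolds they are essentially contained in \cite{BBP}, where one can take the limit of the smooth double covers. For $\RCD$ spaces without boundary, Deng-Pigati \cite{DP} proved Theorems \ref{thm:stab} and \ref{thm:cover} when $n=3$. Their proof uses three-dimensional manifold recognition and shows that $\cF$ is discrete. The ramified cover of an Alexandrov space was treated by Harvey-Searle \cite{HS}. Mondino-Perales \cite{MP} and Cavallucci-Marti-Mondino-Perales \cite{CMMP} develop orientability through metric currents, for Kato limits and for spaces with boundary respectively. To our knowledge the three theorems above are new for every $n\ge4$, and for $n=3$ in the presence of boundary.

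We do not treat collapsed spaces. Honda's theorem also covers sequences of collapsed Ricci limit spaces of constant essential dimension, and we leave open whether its converse, or Theorem \ref{thm:cover}, holds in that generality. Our proof needs conical tangent cones and the dimension estimate for the singular strata, which are not available there.

\subsection{Organization of the paper}
The proof has three ingredients.

The first is a scale invariant measure of non-orientability. Let $\tau(x,r)$ be the probability that a random geodesic triangle with vertices in $B_r(x)$ reverses orientation. This number is continuous under convergence of spaces. If it is small at all points and scales of a ball, then the ball is orientable. The last statement is in the spirit of the VMO theory of Brezis-Nirenberg \cite{BN}, and we prove it with an averaging operator similar to the one used by Singer-Wu \cite{SW} to detect orientability from sample points.

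The second is a gradient estimate for odd functions on the double cover, valid wherever $\dim_{\cH}\cF\le n-3$. By the refined Kato inequality, a power of the gradient with exponent less than one is a subsolution, and this makes a set of codimension three removable. For metrics which are smooth off a singular set, this use of the Kato inequality appears in Antonelli-Sz\'ekelyhidi \cite{AS}; see also \cite{DWWW,HoSun}. The estimate gives stability wherever $\cF$ is already known to be small.

The third shows that $\cF$ is small everywhere. Suppose that some points of $\cF$ have an orientable tangent cone, and take one of almost maximal density among them. At the nearby points of the same kind the space is almost conical at every small scale, and induction on the dimension shows that the cones are orientable. Away from these points the gradient estimate applies. Hence $\tau$ is small at all points and scales, which is a contradiction. An induction on the density is also used in \cite{DP}.

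Section 2 collects the facts that we quote and some elementary lemmas. Sections 3 and 4 contain the first two ingredients. Section 5 contains the third, together with the proof of Theorem \ref{thm:stab}. In Section 6 we prove Theorem \ref{thm:cover} and deduce the remaining statements.

\section{Preliminaries}
From now on a \textit{space} is a noncollapsed $\RCD(K,n)$ space, and $\meas=\cH^n$. One-dimensional spaces are manifolds, possibly with boundary \cite{KL}, and hence orientable. We therefore take $n\ge2$. Until Section 6 we assume $K\le0$, which is no restriction. The class of spaces is then preserved when the distance is multiplied by a constant $\ge1$. A convergence $X_i\to X$ is always realized in a common proper metric space $\mathbb X$.

\subsection{Structure of noncollapsed spaces}
Let $V(x,r)$ be $\meas(B_r(x))$ divided by the volume of an $r$-ball in the $n$-dimensional model space of Ricci curvature $K$. Let $\cR$ be the set of points whose tangent cone is $\R^n$, and let $\cS^k$ be the set of points at which no tangent cone splits off $\R^{k+1}$. We use the following facts.
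\begin{enumerate}
\item[(A1)] \cite{DG18} The function $V$ is continuous, is nonincreasing in $r$, and tends to $\Theta(x)\in(0,1]$ as $r\to0$. We have $\cR=\{\Theta=1\}$. If $r$ is small and $V(x,r)$ is close to $1$, then $B_{r/2}(x)$ is Gromov-Hausdorff close to a Euclidean ball, relative to $r$. A pointed sequence of spaces with $\inf_i\meas(B_1(x_i))>0$ has a convergent subsequence, and $X_i\to X$ implies weak convergence of the measures.
\item[(A2)] \cite{DG16,DG18,Ket,KM} If $K=0$ and $V(o,\cdot)$ is constant, then $X$ is a metric cone $C(Z)$ with vertex $o$. The cross section $Z$ is a noncollapsed $\RCD(n-2,n-1)$ space of diameter at most $\pi$. All tangent cones are of this form.
\item[(A3)] \cite{DG18} We have $\dim_{\cH}\cS^k\le k$ and $\meas(X\setminus\cR)=0$. A tangent cone which splits off $\R^{n-1}$ is $\R^n$ or the half-space $\R^n_+$. One which splits off $\R^{n-2}$ is $\R^{n-2}\times C(Z)$ with $Z$ a circle or an interval, so it is homeomorphic to $\R^n$ or $\R^n_+$.
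\item[(A4)] Almost every pair of points is joined by a unique geodesic \cite{GRS}, and this geodesic is contained in $\cR$ (\cite[Section 6]{Deng}, extending \cite{CN}).
\item[(A5)] (\cite[Appendix 1]{CC}, \cite[Section 3]{KM}) For every $\epsilon>0$ there is $\delta=\delta(n,\epsilon)\in(0,\epsilon)$ with the following property. If $K\ge-\delta$ and $\psi:B_{1/\delta}(x)\to B_{1/\delta}(0)\subset\R^n$ is a pointed $\delta$-Gromov-Hausdorff approximation, then there is a homeomorphism $\varphi$ of $B_{10}(x)$ onto an open subset of $\R^n$ with $|\varphi-\psi|\le\epsilon$. In particular $\cR\subset\cM$.
\item[(A6)] \cite[Theorem 1.2]{BNS} There is $\delta(n)>0$ with the following property. If $K\ge-\delta(n)$ and $B_{16}(x)$ is $\delta(n)$-close to $B_{16}(0)\subset\R^n_+$, then $B_1(x)$ is homeomorphic to an open subset of $\R^n_+$, and $\cH^{n-1}(\partial X\cap B_1(x))>0$. Here $\partial X$ is the closure of $\cS^{n-1}\setminus\cS^{n-2}$.
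\end{enumerate}

\subsection{Calculus}
Our Laplacian is $\Delta=\operatorname{div}\nabla$. We denote the heat flow by $P_t$ and its kernel by $p_t$. We use the following facts.
\begin{enumerate}
\item[(B1)] \cite[Lemma 3.1]{MN} For $r\le2$ there is a Lipschitz function $\eta:X\to[0,1]$, equal to $1$ on $B_r(x)$ and compactly supported in $B_{2r}(x)$, with $r|\nabla\eta|+r^2|\Delta\eta|\le C(K,n)$. We call it a \textit{good cut-off} for $B_r(x)$.
\item[(B2)] Let $u$ be a bounded weak solution of $\Delta u=\Lambda(u-g)$ on an open set, where $\Lambda$ is a constant and $g$ is Lipschitz. Then $u$ is locally Lipschitz \cite{Jiang}. Multiplying by the cut-offs of \cite[Lemma 6.7]{AMS} and using \cite[Proposition 3.3.22]{Gigli}, we see that $u$ agrees locally with test functions in the sense of \cite{Gigli}. Hence, by \cite{Sav,Gigli,Han}, we have $|\nabla u|^2\in H^{1,2}_{\rm loc}$, $\nabla|\nabla u|^2=2\Hess_u(\nabla u)$, $\tr\Hess_u=\Delta u$, and
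\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\nabla u|^2\ge|\Hess_u|^2+\langle\nabla u,\nabla\Delta u\rangle+K|\nabla u|^2
\end{equation}
weakly, against bounded nonnegative Sobolev functions of compact support. The last inequality holds for either sign of $K$.
\item[(B3)] \cite{JLZ} For $t\le1$,
\[
p_t(y,z)+\sqrt t\,|\nabla p_t(y,\cdot)|(z)\le\frac{C(K,n)}{\meas(B_{\sqrt t}(y))}e^{-\dist(y,z)^2/5t}.
\]
\item[(B4)] \cite[Theorem 4.4]{AH} Let $(X_i,x_i)\to(X,x)$. Suppose that $\Delta f_i=h_i$ on $B_r(x_i)$, that the $f_i$ are uniformly Lipschitz, and that $f_i\to f$ and $h_i\to h$ uniformly, with $h$ bounded and continuous. Then $\Delta f=h$ on $B_r(x)$.
\end{enumerate}
We also use that a Sobolev function with $|\nabla u|\le L$ on an open set is locally $L$-Lipschitz there.

Let $\mathcal T(O)$ be the set of nonnegative Lipschitz functions with compact support in $O$ and bounded Laplacian.

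\begin{lemma}\label{lem:mean}
Let $w,k\in L^2(B_4(x))$ with $w\ge0$, and suppose that $\int w\Delta\psi\di\meas\ge\int k\psi\di\meas$ for all $\psi\in\mathcal T(B_4(x))$. Let $\eta$ be a good cut-off for $B_2(x)$. Then for $y\in B_1(x)$ and $0<t\le1$,
\[
\frac{\mathrm d}{\mathrm dt}P_t(\eta w)(y)\ge P_t(\eta k)(y)-C_0\fint_{B_4(x)}w\di\meas,\qquad C_0=C_0(K,n).
\]
\end{lemma}
\begin{proof}
Put $p=p_t(y,\cdot)$. Then $\eta p\in\mathcal T(B_4(x))$, and the left hand side equals
\[
\int w\eta\Delta p\di\meas=\int w\Delta(\eta p)\di\meas-\int w\big(2\langle\nabla\eta,\nabla p\rangle+p\Delta\eta\big)\di\meas .
\]
The last integrand vanishes unless $\dist(y,\cdot)\ge1$. There $p+|\nabla p|\le C(K,n)/\meas(B_4(x))$, by (B3) and the Bishop-Gromov inequality.
\end{proof}

\subsection{Loops and orientations}
For a loop $\gamma$ in $\cM$, let $\sgn\gamma=1$ if $\gamma$ preserves orientation and $\sgn\gamma=-1$ otherwise. Call a finite tuple of points \textit{generic} if any two of its entries are joined by a unique geodesic and this geodesic lies in $\cR$. By (A4), almost every tuple is generic.

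Subdivide a path finely and move the subdivision points slightly to a generic tuple. This gives a geodesic polygon in $\cR$ which is uniformly close to the path and at most slightly longer. Since uniformly close loops in a manifold are homotopic, we obtain the following.

\begin{lemma}\label{lem:poly}
Let $O\subset X$ be open.
\begin{enumerate}
\item If $O$ is connected, then $O\cap\cM$ is path connected.
\item Every loop in $O\cap\cM$ is freely homotopic in $O\cap\cM$ to a closed geodesic polygon with generic vertices. The vertices can be chosen outside any prescribed null set of tuples.
\item If $O\supset\cR$, then the length metric of $O$ is $\dist$.
\end{enumerate}
\end{lemma}

Put $U:=X\setminus\cF$. By (1), there are exactly two germs of orientations of $\cM$ at each point of $U$. These germs form a double covering
\[
\pi:\hat U\to U,
\]
which extends the orientation covering of $\cM$. We denote its deck transformation by $\Gamma$. An orientation of an open set $W$ is the same thing as a section of $\pi$ over $W$. We give $\hat U$ the lifted length structure and measure, so that $\pi$ is locally an isomorphism of metric measure spaces.

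The next lemma is the topological input behind the known half of Theorem \ref{thm:stab}; compare \cite[Theorem 4.1]{BBP}.

\begin{lemma}\label{lem:loop}
Let $X_i\to X$, let $\gamma$ be a loop in $\cR(X)$, and let $\gamma_i$ be loops in $X_i$ which converge uniformly to $\gamma$. Then for all large $i$ we have $\gamma_i\subset\cM(X_i)$ and $\sgn\gamma_i=\sgn\gamma$.
\end{lemma}
\begin{proof}
Fix a small $\epsilon>0$. By Dini's theorem, $V(\cdot,r)\to1$ uniformly on $\gamma$. After a rescaling we may therefore assume that every point of $\gamma$ has an approximation as in (A5), with $\delta/4$ in place of $\delta$. Cut $\gamma$ at times $t_j$ into finitely many arcs of diameter less than $1/2$. For large $i$, the approximation at $\gamma(t_j)$ induces one at $\gamma_i(t_j)$. Thus (A5) gives charts $\varphi_j$ on $B_{10}(\gamma(t_j))$ and $\varphi_{j,i}$ on $B_{10}(\gamma_i(t_j))$. In particular $\gamma_i\subset\cM(X_i)$.

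These charts distort distances by $O(\epsilon)$, and $\varphi_j$ and $\varphi_{j,i}$ differ by $O(\epsilon)$ at nearby points. The image of each chart meets $B_4(0)$ in a nonempty, open and relatively closed set, so it contains $B_4(0)$. Hence the transition maps
\[
T=\varphi_{j+1}\circ\varphi_j^{-1},\qquad T'=\varphi_{j+1,i}\circ\varphi_{j,i}^{-1}
\]
are embeddings of $\overline B_3(0)$ which distort distances by $O(\epsilon)$ and differ by $O(\epsilon)$. So $T-T(0)$ and $T'-T'(0)$ are homotopic as maps $\partial B_3(0)\to\R^n\setminus\{0\}$. It follows that $T$ preserves orientation if and only if $T'$ does. The sign of each loop is the product of the signs of its transition maps.
\end{proof}

\section{Orientability and geodesic triangles}
Fix a Borel choice of a local orientation at every point of $\cM$. For a generic pair $(y,z)$, put $a(y,z)=1$ if transport along the geodesic takes the chosen orientation at $y$ to the chosen one at $z$, and $a(y,z)=-1$ otherwise. Unique geodesics depend continuously on their endpoints, so $a$ is measurable. It is symmetric, and the geodesic triangle with generic vertices $y,z,z'$ has sign $a(y,z)a(z,z')a(z',y)$.

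\begin{definition}
For a probability density $\mu\in L^1(X)$, let $\tau(\mu)$ be the probability that three independent points with law $\mu\meas$ span a triangle of sign $-1$. Put
\[
\mu_{x,r}:=\frac{1_{B_r(x)}}{\meas(B_r(x))},\qquad\tau(x,r):=\tau(\mu_{x,r}).
\]
\end{definition}

The number $\tau(x,r)$ does not change when $\dist$ and $r$ are multiplied by the same constant.

\begin{lemma}\label{lem:tau}
We have the following.
\begin{enumerate}
\item If $(X_i,x_i)\to(X,x)$ and $r_i\to r>0$, then $\tau(x_i,r_i)\to\tau(x,r)$. In particular $\tau$ is continuous on $X\times(0,\infty)$.
\item If $B_{2r}(x)$ is orientable, then $\tau(x,r)=0$.
\item If $\tau(x,r)=0$, then $B_r(x)$ is orientable. Consequently, if $B_r(x)$ is non-orientable, then $B_{2r}(x)\cap\cR$ contains a loop of sign $-1$ and length at most $6r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The measures $\mu_{x_i,r_i}\meas$ converge weakly to $\mu_{x,r}\meas$. By Skorokhod's theorem we can realize the random triples on one probability space so that they converge almost surely. Almost surely they are all generic, and then the triangles converge uniformly, because the sides of the limit triangle are unique. By Lemma \ref{lem:loop} the signs eventually agree. Dominated convergence finishes the proof.

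(2) The triangles are contained in $B_{2r}(x)$.

(3) By Lemma \ref{lem:poly}, a loop in $B_r(x)\cap\cM$ has the same sign as a polygon with vertices $y_j\in B_r(x)$. We can choose these vertices, and one further point $z\in B_r(x)$, so that all the triangles $zy_jy_{j+1}$ have sign $1$. The sign of the polygon is the product of their signs.
\end{proof}

\begin{proposition}[Criterion for orientability]\label{prop:lift}
There is $\tau_0=\tau_0(K,n)>0$ with the following property. If $R\le1$ and $\tau(y,r)\le\tau_0$ for all $y\in B_R(x)$ and all $r\in(0,2R]$, then $B_R(x)$ is orientable.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We attach a line $\ell(\mu)\subset L^2(X)$ to every density $\mu$ with $\tau(\mu)\le1/8$.

Let $T_\mu$ be the integral operator on $L^2(X)$ with kernel $\sqrt{\mu(y)}\,a(y,z)\sqrt{\mu(z)}$. It is self-adjoint and Hilbert-Schmidt, and its eigenvalues satisfy
\[
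\sum_j\lambda_j^2=1,\qquad\sum_j\lambda_j^3=\tr T_\mu^3=1-2\tau(\mu)\ge\frac34 .
\]
Hence the largest eigenvalue is at least $3/4$, and all the others have absolute value at most $\sqrt7/4<3/4$. Let $\ell(\mu)$ be the eigenspace of the largest eigenvalue. It is a line. It depends continuously on $\mu\in L^1(X)$, because of this spectral gap and the bound $\|T_\mu-T_\nu\|\le2\|\mu-\nu\|_{L^1}^{1/2}$.

\textbf{Step 2.} At small scales this line is the orientation line.

Let $\gamma:\mathbf S^1\to B_R(x)\cap\cM$ be a loop. Choose $r_0\in(0,R)$ such that every ball $B_{3r_0}(\gamma(t))$ lies in an open set homeomorphic to $\R^n$. A local orientation at $\gamma(t)$ extends uniquely to this ball. Write the extension as $e(y)\in\{\pm1\}$ times the orientation chosen at $y$. Then $a(y,z)=e(y)e(z)$ for almost all $y,z\in B_{r_0}(\gamma(t))$. So, for $\mu=\mu_{\gamma(t),r_0}$, the operator $T_\mu$ is the orthogonal projection onto the unit vector $e\sqrt\mu$.

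This vector depends continuously on $t$ and on the local orientation, and it changes sign with the latter. Therefore the line bundle $t\mapsto\ell(\mu_{\gamma(t),r_0})$ over $\mathbf S^1$ is trivial if and only if $\sgn\gamma=1$.

\textbf{Step 3.} The loop of densities $\mu_{\gamma(t),r_0}$ is contractible in $\{\tau\le1/8\}\subset L^1(X)$.

First increase the radius from $r_0$ to $R$. During this homotopy $\tau\le\tau_0$. Then interpolate linearly between $\mu_{\gamma(t),R}$ and $\mu_{x,R}$. By the Bishop-Gromov inequality, the densities in this second homotopy are at most $D\mu_{x,2R}$ for some $D=D(K,n)\ge1$. So they satisfy $\tau\le D^3\tau_0$, and it suffices to take $\tau_0=1/(8D^3)$.

The line bundle of Step 2 thus extends over a disc. Hence it is trivial, and $\sgn\gamma=1$.
\end{proof}

\section{Gradient estimate for odd functions}
A function $u$ on $\hat U$ is \textit{odd} if $u\circ\Gamma=-u$. If $u$ and $v$ are odd, then $|u|$, $|\nabla u|$, $uv$ and $\langle\nabla u,\nabla v\rangle$ are functions on $U$. They are defined almost everywhere on $X$, since $\cR\subset U$. Let $H^-$ be the closure of the odd functions in $\LIP_c(\hat U)$ with respect to the norm $(\int_X(u^2+|\nabla u|^2)\di\meas)^{1/2}$.

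Let $\Lambda\ge1$, and let $g\in\LIP_c(\hat U)$ be odd with $|g|\le1$. The functional $\int_X(|\nabla u|^2+\Lambda(u-g)^2)\di\meas$ has a unique minimizer $u\in H^-$. It is characterized by
\begin{equation}\label{eq:res}
\int_X\langle\nabla u,\nabla v\rangle\di\meas=\Lambda\int_X(g-u)v\di\meas\qquad\text{for all }v\in H^-.
\end{equation}
Truncation at $\pm1$ preserves $H^-$ and does not increase the functional, so $|u|\le1$. On $\hat U$ we have $\Delta u=\Lambda(u-g)$.

\begin{proposition}[Gradient estimate]\label{prop:grad}
If $\dim_{\cH}(\cF\cap B_4(x))\le n-3$, then
\[
|\nabla u|\le C(K,n,\Lambda,\|\nabla g\|_{L^\infty})\qquad\text{a.e. on }B_1(x).
\]
\end{proposition}
\begin{proof}
In this proof $C$ denotes constants with the stated dependence. Put
\[
\kappa=\frac1{2n},\qquad\beta=1-\kappa,\qquad q=1+|\nabla u|^2,\qquad w=q^{\beta/2}.
\]

\textbf{Step 1.} For every $y\in X$ and $r\le4$,
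\begin{equation}\label{eq:morrey}
\fint_{B_r(y)}w\di\meas\le Cr^{-\beta}.
\end{equation}

Take $v=\chi^2u$ in (\ref{eq:res}), where $\chi$ is a $(1/r)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B_r(y)$ and to $0$ outside $B_{2r}(y)$. Since $|u|,|g|\le1$, we get $\fint_{B_r(y)}|\nabla u|^2\di\meas\le Cr^{-2}$. Jensen's inequality gives (\ref{eq:morrey}). Note also that $w\in L^2_{\rm loc}(X)$.

\textbf{Step 2.} We have $\Delta w\ge-Cw$ weakly on $U$.

Let $H$ be a symmetric $n\times n$ matrix, let $e$ be a unit vector, and put $b=\langle He,e\rangle$. Since $(\tr H-b)^2\ge b^2/2-(\tr H)^2$, we have
\[
|H|^2\ge b^2+2(|He|^2-b^2)+\frac{(\tr H-b)^2}{n-1}\ge(1+\kappa)|He|^2-(\tr H)^2 .
\]
Apply this with $H=\Hess_u$ and $e$ parallel to $\nabla u$. We have $|\nabla q|^2\le4q|He|^2$, $|\tr H|\le2\Lambda$ and $\langle\nabla u,\nabla\Delta u\rangle\ge-Cq$. Thus (\ref{eq:bochner}) gives
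\[
\Delta q\ge\frac{1+\kappa}2\,\frac{|\nabla q|^2}q-Cq .
\]
The function $q$ is locally bounded on $U$, so we may test this inequality with $q^{\beta/2-1}\psi$, where $0\le\psi\in\LIP_c(U)$. Since $1-\beta/2=(1+\kappa)/2$, the terms containing $|\nabla q|^2$ cancel, and the claim follows.

\textbf{Step 3.} We have $\int w\Delta\psi\di\meas\ge-C\int w\psi\di\meas$ for all $\psi\in\mathcal T(B_4(x))$.

If $\cF\cap\supp\psi$ is empty, this is Step 2. Otherwise, since $n-2-\beta>n-3$, for any $\epsilon>0$ we can cover this compact set by finitely many balls $B_{r_j}(y_j)$ with $r_j\le1$ and $\sum_jr_j^{n-2-\beta}<\epsilon$. Let $\eta_j$ be good cut-offs for these balls. Fix a smooth $\Phi:\R\to[0,1]$ with $\Phi(0)=1$ and $\Phi=0$ on $[1,\infty)$, and put
\[
\zeta=\sum_j\eta_j^2,\qquad\chi=\Phi(\zeta).
\]
On $\{\zeta\le1\}$ the Cauchy-Schwarz inequality gives $|\nabla\zeta|^2\le4\sum_j|\nabla\eta_j|^2$. Hence
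\[
|1-\chi|+|\nabla\chi|+|\Delta\chi|\le C\sum_jr_j^{-2}1_{B_{2r_j}(y_j)} .
\]
By (\ref{eq:morrey}) and the bound $\meas(B_r(y))\le Cr^n$, the integral of $w$ times the right hand side is at most $C\epsilon$. Now $\chi\psi\in\mathcal T(U)$, so Step 2 gives
\[
\int w\big(\chi\Delta\psi+2\langle\nabla\chi,\nabla\psi\rangle+\psi\Delta\chi\big)\di\meas\ge-C\int w\chi\psi\di\meas .
\]
Letting $\epsilon\to0$ proves the claim.

\textbf{Step 4.} Apply Lemma \ref{lem:mean} with $k=-Cw$, and integrate the resulting differential inequality over $[t,1]$. By (B3) and (\ref{eq:morrey}), for $y\in B_1(x)$ and $0<t\le1$ we obtain
\[
P_t(\eta w)(y)\le CP_1(\eta w)(y)+C\fint_{B_4(x)}w\di\meas\le C .
\]
Since $P_t(\eta w)\to\eta w$ in $L^2$ as $t\to0$, we conclude that $w\le C$ almost everywhere on $B_1(x)$.
\end{proof}

\section{Stability}
\subsection{Stable points}
Let $X_i\to X$. For $Q\subset X$ and $s>0$, put $B^i_s(Q):=\{z\in X_i:\dist(z,Q)<s\}$.

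\begin{definition}
A point $y\in X$ is \textit{stable} if there is $s>0$ such that $B^i_s(y)$ is orientable for all large $i$. We denote the open set of stable points by $X^\circ$.
\end{definition}

A point outside $\cS^{n-2}$ has $\R^n$ or $\R^n_+$ as a tangent cone. So (A5) or (A6) applies at a fixed small scale to all approximating points in $X_i$, for large $i$. An open set which embeds topologically in $\R^n$ is orientable. Therefore
\begin{equation}\label{eq:codim2}
X\setminus X^\circ\subset\cS^{n-2}.
\end{equation}

\begin{lemma}\label{lem:patch}
Let $O\subset X$ be open and orientable, and let $Q\subset O\cap X^\circ$ be compact. Then there is $s>0$ such that $B^i_s(Q)$ is orientable for all large $i$.
\end{lemma}
\begin{proof}
By compactness we can choose $s>0$ such that $B_{20s}(Q)\subset O$ and such that, for all large $i$, the set $B^i_{20s}(y)$ is orientable for every $y\in Q$. Choose a generic tuple $y^1,\dots,y^m\in B_s(Q)$ with $Q\subset\bigcup_jB_s(y^j)$, and choose $y^j_i\in X_i$ converging to $y^j$.

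Consider the finite graph on $\{1,\dots,m\}$ in which $j$ and $j'$ are adjacent when $\dist(y^j,y^{j'})<6s$. Map it to $X$ and to $X_i$ by sending vertices to the chosen points and edges to geodesics. The maps to $X_i$ converge uniformly to the map to $X$, whose image lies in $O\cap\cR$. Apply Lemma \ref{lem:loop} to finitely many loops which cover the graph and generate its first homology. It follows that, for large $i$, the image of the graph lies in $\cM(X_i)$ and all of its loops have sign $1$ there.

Now let $\gamma$ be a loop in $B^i_s(Q)\cap\cM(X_i)$. Cut it at points $z_l$ into arcs of diameter less than $s$, and choose $j_l$ with $\dist(z_l,y^{j_l})<2s$. Consecutive indices $j_l$ are equal or adjacent. By Lemma \ref{lem:poly} we can join $z_l$ to $y^{j_l}_i$ in $B_{3s}(z_l)\cap\cM(X_i)$. Each arc of $\gamma$, together with two of these paths and the corresponding edge, forms a loop in $B_{10s}(z_l)$, which is orientable. Thus $\gamma$ has the same sign as a loop of the graph, and $\sgn\gamma=1$.
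\end{proof}

\subsection{Stability when the branch set is small}
\begin{proposition}\label{prop:local}
Let $(X_i,x_i)\to(X,x)$ with $x\notin\cF(X)$. Suppose that for some $R>0$ we have $\dim_{\cH}(\cF(X_i)\cap B_R(x_i))\le n-3$ for all $i$. Then $x$ is stable.
\end{proposition}
\begin{proof}
Suppose not. After passing to a subsequence, there are $r_i\to0$ such that $B_{r_i}(x_i)$ is non-orientable. After a rescaling we may assume that $R\ge20$ and that $B_8(x)$ is orientable. Put $W:=B_8(x)\cap X^\circ$.

Apply Lemma \ref{lem:patch} to a compact exhaustion of $W$. A diagonal argument gives open sets $W_i\subset X_i$ with orientations $\sigma_i$, and with the following property: for each compact $Q\subset W$ there is $s>0$ such that $B^i_s(Q)\subset W_i$ for all large $i$.

Fix $\Lambda\ge1$ and $\phi\in\LIP_c(W)$ with $0\le\phi\le1$. Extend $\phi$ to a Lipschitz function $\mathbb X\to[0,1]$ supported in a small neighborhood of $\supp\phi$. For large $i$, its restriction to $X_i$ has compact support in $W_i$. Let $g_i$ be the odd function which satisfies $g_i\circ\sigma_i=\phi$ on $W_i$ and vanishes elsewhere. Let $u_i$ be the corresponding solution of (\ref{eq:res}). By Proposition \ref{prop:grad},
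\[
|u_i|\le1,\qquad|\nabla u_i|\le L\quad\text{on }B_{10}(x_i),
\]
where $L$ may depend on $\Lambda$ and $\phi$ but not on $i$.

\textbf{Step 1.} We construct a Lipschitz function $f$ on $B_4(x)$ with $|f|\le1$ and $\Delta f=\Lambda(f-\phi)$.

The functions $f_i=u_i\circ\sigma_i$ satisfy this equation on $W_i$. A subsequence converges locally uniformly to a locally $L$-Lipschitz function $f$ on $W$. By (B4), $f$ satisfies the equation on $W$. Almost every pair of points of $B_4(x)$ is joined by a geodesic in $B_8(x)\cap\cR\subset W$. So $f$ extends to an $L$-Lipschitz function on $B_4(x)$.

By (\ref{eq:codim2}), any compact subset of $B_4(x)\setminus W$ can be covered by finitely many balls whose radii $\rho_j$ make $\sum_j\rho_j^{n-1}$ arbitrarily small. The minimum of the corresponding Lipschitz cut-offs is a function $\chi$ which vanishes near this compact set and has $\int(|1-\chi|+|\nabla\chi|)\di\meas$ arbitrarily small. Since $\nabla f$ is bounded, multiplying test functions by $\chi$ shows that the equation holds on all of $B_4(x)$.

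\textbf{Step 2.} We have $f(x)=0$.

By Lemma \ref{lem:tau}, there is a loop of sign $-1$ and length at most $6r_i$, based at a point $z_i\in B_{2r_i}(x_i)$. Its lift joins the two points over $z_i$. As $u_i$ is odd, we get $|u_i|(z_i)\le3Lr_i$. Let $y\in W\cap B_1(x)$ and $y_i\to y$. By Lemma \ref{lem:poly}(3),
\[
|f_i(y_i)|\le L\dist(y_i,z_i)+3Lr_i .
\]
Hence $|f(y)|\le L\dist(y,x)$, and the claim follows.

\textbf{Step 3.} The function $h=1-f$ satisfies $0\le h\le2$, $h(x)=1$ and $\Delta h=\Lambda h-\Lambda(1-\phi)$. By Lemma \ref{lem:mean},
\[
\frac{\mathrm d}{\mathrm dt}\Big(e^{-\Lambda t}P_t(\eta h)(x)\Big)\ge-e^{-\Lambda t}\Big(\Lambda P_t\big(\eta(1-\phi)\big)(x)+2C_0\Big).
\]
Integration over $(0,1]$ gives
\[
1\le2e^{-\Lambda}+\frac{2C_0}\Lambda+\Lambda\int_0^1e^{-\Lambda t}P_t\big(\eta(1-\phi)\big)(x)\di t .
\]
This inequality no longer involves $f$ or $L$, and it holds for all $\Lambda$ and $\phi$. Let $\phi$ increase to $1_W$. The integral tends to $0$, because $W$ has full measure in $B_4(x)$. Letting $\Lambda\to\infty$ now gives a contradiction.
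\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
\begin{theorem}\label{thm:key}
The following statements hold in every dimension $n$.
\begin{enumerate}
\item[$(\mathrm a_n)$] No point of $\cF$ has an orientable tangent cone. In particular $\cF\subset\cS^{n-3}$.
\item[$(\mathrm b_n)$] If $X_i\to X$, then every point of $X\setminus\cF(X)$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
The second part of $(\mathrm a_n)$ follows from the first by (A3). The statement $(\mathrm b_1)$ is trivial, and $(\mathrm a_n)$ implies $(\mathrm b_n)$ by Proposition \ref{prop:local}. So we assume $(\mathrm b_{n-1})$ and prove $(\mathrm a_n)$.

\textbf{Step 1.} For each $\theta>0$ there is $\tau_*>0$ such that every non-orientable cone as in (A2) with $\Theta(o)\ge\theta$ satisfies $\tau(o,1)\ge\tau_*$.

If $B_1(o)\subset C(Z)$ is orientable, then so is $Z$, since $(0,1)\times\cM(Z)\subset\cM(C(Z))$. Conversely, if $Z$ is orientable, then so is $C(Z)$. Indeed, either $C(Z)=\R^n$, or $\cR(C(Z))=(0,\infty)\times\cR(Z)$ and Lemma \ref{lem:poly}(2) applies.

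Suppose that there are non-orientable cones $C(Z_i)$ with $\Theta(o_i)\ge\theta$ and $\tau(o_i,1)\to0$. A subsequence of $Z_i$ converges without collapsing to a compact space $Z$, and then $C(Z_i)\to C(Z)$. By Lemma \ref{lem:tau}, the unit ball of $C(Z)$ is orientable, and hence so is $Z$. By $(\mathrm b_{n-1})$ and Lemma \ref{lem:patch} with $Q=Z$, the space $Z_i$ is orientable for large $i$. Then $C(Z_i)$ is orientable, which is a contradiction.

\textbf{Step 2.} Let $G$ be the set of points of $\cF$ which have an orientable tangent cone. By (A3),
\begin{equation}\label{eq:FG}
\cF\setminus G\subset\cS^{n-3}.
\end{equation}
Suppose that $G\ne\emptyset$, and put $\theta:=\sup_G\Theta$. Choose $x_j\in G$ and $R_j\in(0,1/j)$ with $V(x_j,R_j)>\theta-1/j$. Then choose $s_j\in(0,R_j/j)$ such that $V(\cdot,R_j)>\theta-1/j$ on $B_{s_j}(x_j)$, and put $G_j:=G\cap B_{s_j}(x_j)$. By monotonicity and the definition of $\theta$,
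\[
\theta-1/j<V(y,r)\le\theta\qquad\text{for all }y\in G_j,\ 0<r\le R_j .
\]
Together with (A1) and (A2), this gives the following.
\begin{enumerate}
\item[$(*)$] If $y_j\in G_j$ and $0<\ell_j\le s_j$, then every subsequence of $(X,\ell_j^{-1}\dist,y_j)$ has a further subsequence which converges to a cone $(Y,o)$ with vertex $o$ and $\Theta(o)=\theta$.
\end{enumerate}

\textbf{Step 3.} All the cones in $(*)$ are orientable.

By Step 1 and Lemma \ref{lem:tau}(2), such a cone has either $\tau(o,1)=0$ or $\tau(o,1)\ge\tau_*$. So, by $(*)$ and Lemma \ref{lem:tau}(1), for large $j$ we have
\[
\tau(y,t)\ne\tau_*/2\qquad\text{for all }y\in G_j,\ 0<t\le s_j .
\]
Each $y\in G_j$ has an orientable tangent cone, so $\liminf_{t\to0}\tau(y,t)=0$. By continuity in $t$, we obtain $\tau(y,t)<\tau_*/2$ for all $t\le s_j$. Hence the cones in $(*)$ satisfy $\tau(o,1)\le\tau_*/2$, and they are orientable by Step 1.

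\textbf{Step 4.} We have
\[
\lim_{j\to\infty}\ \sup\big\{\tau(z,t):z\in B_{s_j/4}(x_j),\ 0<t\le s_j/4\big\}=0 .
\]

Otherwise, along a subsequence, there are $z_j$ and $t_j$ in this range with $\tau(z_j,t_j)\ge c>0$. Put
\[
\ell_j:=\max\{t_j,\dist(z_j,G)\}\le s_j/4,
\]
and choose $y_j\in G$ with $\dist(y_j,z_j)<2\ell_j$. Then $y_j\in G_j$. After passing to a subsequence, $(X,\ell_j^{-1}\dist,y_j)$ converges to an orientable cone $Y$, the points $z_j$ converge to some $z\in Y$, and $t_j/\ell_j\to t\in[0,1]$.

If $t>0$, then Lemma \ref{lem:tau} gives $\tau(z_j,t_j)\to\tau(z,t)=0$, which is impossible.

If $t=0$, then $\ell_j=\dist(z_j,G)$ for large $j$, so $B_{\ell_j}(z_j)$ does not meet $G$. By (\ref{eq:FG}), we have $\dim_{\cH}(\cF\cap B_{\ell_j}(z_j))\le n-3$. Thus Proposition \ref{prop:local} applies to the rescaled sequence and shows that $z$ is stable. Since $t_j/\ell_j\to0$, the ball $B_{2t_j}(z_j)$ is orientable for large $j$. Then $\tau(z_j,t_j)=0$, which is again impossible.

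\textbf{Step 5.} By Step 4 and Proposition \ref{prop:lift}, the ball $B_{s_j/8}(x_j)$ is orientable for large $j$. This contradicts $x_j\in\cF$. Hence $G=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that $B_R(x)$ is orientable, and let $r<R$. By $(\mathrm b_n)$, all points of $\overline B_r(x)$ are stable. Lemma \ref{lem:patch} with $Q=\overline B_r(x)$ shows that $B_r(x_i)$ is orientable for all large $i$.

Suppose that $B_R(x)$ is non-orientable. By Lemma \ref{lem:poly}, for some $r<R$ the ball $B_r(x)$ contains a polygon of sign $-1$ with generic vertices. Approximate the vertices by points of $X_i$ and join them by geodesics. By Lemma \ref{lem:loop}, for all large $i$ this gives a loop of sign $-1$ in $B_r(x_i)$.

The compact case follows by taking $r$ and $R$ larger than the diameter of $X$.
\end{proof}

\section{The orientation double cover}
Now $K\in\R$ is arbitrary. The previous sections apply with $\min\{K,0\}$ in place of $K$. In particular $\dim_{\cH}\cF\le n-3$, so Proposition \ref{prop:grad} holds at every point.

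\subsection{Proof of Theorem \ref{thm:cover}}
We use the Bakry-\'Emery characterization of the $\RCD$ condition \cite{AGS15,EKS,CM,Li}. A proper geodesic metric measure space of full support and at most exponential volume growth is $\RCD(K,n)$ if the following three conditions hold:
\begin{enumerate}
\item $H^{1,2}$ is a Hilbert space;
\item every $f\in H^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative;
\item whenever $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$, and $0\le\phi\in D(\Delta)$ with $\phi,\Delta\phi\in L^\infty$, we have
\begin{equation}\label{eq:BE}
\frac12\int|\nabla f|^2\Delta\phi\ge\int\phi\,k_f,\qquad k_f:=\frac{(\Delta f)^2}n+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2 .
\end{equation}
\end{enumerate}

\textbf{Step 1.} We describe $\hat X$ as a metric measure space.

Since $X$ is non-orientable, $\hat U$ is connected. Let $\hat\dist$ be its length metric. Let $O$ be any open set with $\cR\subset O\subset U$. Approximation by polygons shows that $\pi^{-1}(O)$ is dense in $\hat U$ and has the same length metric. So $\hat X$ is the completion of $\hat U$, and it agrees with the space constructed in \cite{BBP}.

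Let $\hat y,\hat z\in\hat U$ lie over $y,z$. Lemma \ref{lem:poly}(3) gives the first of the relations
\[
\min\{\hat\dist(\hat y,\hat z),\hat\dist(\hat y,\Gamma\hat z)\}=\dist(y,z),\qquad\hat\dist(\hat y,\Gamma\hat y)\le2\dist(y,\cF).
\]
The second holds because, by Lemma \ref{lem:tau}(3), there are arbitrarily short loops of sign $-1$ arbitrarily near any point of $\cF$.

It follows that completion adds exactly one point over each point of $\cF$. Thus $\hat X=\hat U\sqcup\hat\cF$, where $\hat\cF$ is isometric to $\cF$. The map $\Gamma$ extends to an isometry with fixed point set $\hat\cF$, and $\hat X/\Gamma=X$. The space $\hat X$ is proper and geodesic. Its measure $\cH^n$ is the lift of $\meas$, and $\cH^n(B_r(\hat y))\le2\meas(B_r(y))$.

\textbf{Step 2.} We verify conditions (1) and (2).

A compact subset of $\hat\cF$ can be covered by finitely many balls whose radii $\rho_j$ make $\sum_j\rho_j^{n-2}$ arbitrarily small. So there are Lipschitz functions $\chi:\hat X\to[0,1]$ which vanish near this compact set and have $\|1-\chi\|_{H^{1,2}}$ arbitrarily small. Minimal weak upper gradients are local \cite{AGS14}, and $\hat U$ is locally isomorphic to $X$. Therefore $H^{1,2}(\hat X)$ is a Hilbert space in which $\LIP_c(\hat U)$ is dense. Its odd part is $H^-$, and its even part is the pull-back of $H^{1,2}(X)$.

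A Sobolev function with $|\nabla f|\le1$ is locally $1$-Lipschitz on $\hat U$. Hence it is $1$-Lipschitz for the length metric $\hat\dist$, and it extends to $\hat X$.

\textbf{Step 3.} We verify (\ref{eq:BE}) for $f=(1-\Delta)^{-1}g$, where $g\in\LIP_c(\hat U)$.

We may assume that $|g|\le1$. The odd part of $f$ solves (\ref{eq:res}) with $\Lambda=1$ for the odd part of $g$. By Proposition \ref{prop:grad}, its gradient is bounded. The even part is $\int_0^\infty e^{-t}P_tg_+\di t$, where $g_+$ is the even part of $g$ regarded as a function on $X$. Its gradient is bounded because $\|\nabla P_tg_+\|_{L^\infty}\le C(1+t^{-1/2})$, by (B3). Thus $q:=|\nabla f|^2$ belongs to $L^1\cap L^\infty$. Also $k_f\in L^1$.

By (\ref{eq:bochner}) and the inequality $|\Hess_f|^2\ge(\Delta f)^2/n$, we have
\begin{equation}\label{eq:locBE}
-\frac12\int\langle\nabla q,\nabla\psi\rangle\ge\int\psi\,k_f
\end{equation}
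for all bounded nonnegative Sobolev functions $\psi$ with compact support in $\hat U$. Take $\psi=\chi^2q$, where $\chi\in\LIP_c(\hat U)$ and $0\le\chi\le1$. This gives
\[
\int\chi^2|\nabla q|^2\le4\int q^2|\nabla\chi|^2+4\|q\|_{L^\infty}\|k_f\|_{L^1}.
\]
Combining the cut-offs of Step 2 with cut-offs of large balls, we can let $\chi\to1$ almost everywhere while $\int q^2|\nabla\chi|^2\to0$. The functions $\chi q$ then stay bounded in $H^{1,2}(\hat X)$, so $q\in H^{1,2}(\hat X)$.

Now approximate $\phi$, in $H^{1,2}$ and almost everywhere, by functions $\psi\in\LIP_c(\hat U)$ with $0\le\psi\le\|\phi\|_{L^\infty}$. Passing to the limit in (\ref{eq:locBE}) proves (\ref{eq:BE}).

\textbf{Step 4.} We verify (\ref{eq:BE}) in general.

Let $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$. Choose $g_j\in\LIP_c(\hat U)$ converging to $f-\Delta f$ in $H^{1,2}$, and put $f_j=(1-\Delta)^{-1}g_j$. Then $f_j\to f$ and $\Delta f_j\to\Delta f$ in $H^{1,2}$. Since $\phi$ and $\Delta\phi$ are bounded, (\ref{eq:BE}) passes to the limit. Hence $\hat X$ is a noncollapsed $\RCD(K,n)$ space.

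\textbf{Step 5.} We prove the remaining assertions.

The manifold $\cM(\hat X)\setminus\hat\cF$ is the orientation covering of $\cM(X)$, so it is orientable. The closed set $\hat\cF$ has topological dimension at most $n-3$. Therefore it separates no connected open subset of $\cM(\hat X)$ \cite[Chapters IV and VII]{HW}, and the orientation extends to $\cM(\hat X)$.

Finally, if $X$ has no boundary, then $\partial\hat X\subset\hat\cF$. So $\cH^{n-1}(\partial\hat X)=0$, and (A6) shows that $\partial\hat X=\emptyset$. \qed

\subsection{Proofs of Theorem \ref{thm:branch} and Corollary \ref{cor:vol}}
\begin{proof}[Proof of Theorem \ref{thm:branch}]
The implication from (1) to (3), and the dimension bound, follow from Theorem \ref{thm:key}. Clearly (3) implies (2). If $x\notin\cF$, then all tangent cones at $x$ are orientable by Theorem \ref{thm:stab}. So (2) implies (1).

If $x\in\cF$ and $\hat x$ is the point over it, then $B_r(\hat x)$ is the full preimage of $B_r(x)$. Applying (A1) to $\hat X$ gives $2\Theta(x)=\Theta(\hat x)\le1$.
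\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
(1) If $X$ is non-orientable, then Bishop's inequality on $\hat X$ gives $2\cH^n(X)=\cH^n(\hat X)\le\cH^n(\mathbf S^n)$.

(2) The first assertion is Theorem \ref{thm:stab} applied to the blow-downs of $X$. Suppose that $X$ is non-orientable. Let $\hat x$ lie over $x$, and put $\rho=\hat\dist(\hat x,\Gamma\hat x)$. Then $B_{r+\rho}(\hat x)$ contains the preimage of $B_r(x)$. Hence $2\cH^n(B_r(x))\le\omega_n(r+\rho)^n$ for all $r$, and $v\le1/2$.
\end{proof}

\end{document}
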